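\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Can}{\mathbf{C}}
\newcommand{\Tg}{\mathcal{T}}

\title{Higher Convergence Groups on the Cantor Set and the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A non-elementary hyperbolic group acts on its boundary minimally, with a dense orbit of pairs, and properly discontinuously on distinct triples. We show that this pattern occurs for any number of points. For every $n\geq 3$ we construct an action on the Cantor set which is minimal on distinct $(n-2)$-tuples, has a dense orbit of $(n-1)$-tuples, and is properly discontinuous on $n$-tuples. We also give a version for the circle. Mess asked whether an action can be both proper and cocompact on $n$-tuples for some $n\geq 4$. We do not settle his question, but we show that the answer is yes as soon as properness is required for two more points than cocompactness.
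\end{abstract}

\maketitle

\section{Introduction}

Much of the geometry of a hyperbolic group can be read off from the way it moves finite subsets of its boundary. For a space $M$, let $M^{(n)}$ be the space of $n$-tuples of distinct points. If $M$ is the boundary of a non-elementary hyperbolic group, then
\begin{enumerate}
\item the action on $M$ is minimal, that is, every orbit is dense,
\item the action on $M^{(2)}$ has a dense orbit,
\item the action on $M^{(3)}$ is properly discontinuous and cocompact.
\end{enumerate}
Proper discontinuity on triples is equivalent to the convergence property of Gehring and Martin \cite{GM, Bo99}. Bowditch \cite{Bo98} proved that a group acting on a perfect compact metrizable space as in (3) is hyperbolic, and that the space is its boundary. Gerasimov \cite{Ge} showed that a convergence action which is cocompact on pairs is geometrically finite.

Little is known when triples are replaced by larger tuples. Call an action \emph{$n$-proper} if it is properly discontinuous on $M^{(n)}$, and \emph{$m$-cocompact} if it is cocompact on $M^{(m)}$. These conditions are a topological substitute for sharp transitivity, and by a theorem of Tits \cite{Ti} no infinite group is sharply $n$-transitive for $n\geq 4$. Mess asked whether there is an $n$-proper, $n$-cocompact action on a perfect compact metrizable space for some $n\geq 4$; see \cite[Section 1.4]{CD}, where the question is posed for locally compact groups. Carette and Dreesen \cite{CD} proved that if such a space is locally connected, then it is disconnected by the removal of at most $\lfloor (n-1)/2\rfloor$ points. They note that this result also appears in unpublished work of Yaman.

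One can ask a more basic question. Is $n$-properness, for some $n$, compatible with $4$-cocompactness at all? More generally, how transitive can an $n$-proper action be? It is easy to produce $n$-proper actions from several copies of a hyperbolic boundary, but the cross-ratio prevents them from being $4$-cocompact (Example \ref{copies}). For the same reason, an action of general type on a hyperbolic space is never topologically $4$-transitive on its limit set \cite{Ry}, and Ding and Zalloum \cite{DZ} have shown that every convergence action on a perfect compact metrizable space is the boundary action of a hyperbolic space. We know of no earlier example of an $n$-proper, $4$-cocompact action on an infinite compact space.

We prove that there is no such obstruction in general. Write $F_\infty$ for the free group of countably infinite rank.

\begin{maintheorem}
\leavevmode
\begin{enumerate}
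\item Let $n\geq 3$ and let $\Gamma$ be a countable group. Then $\Gamma * F_\infty$ acts faithfully on the Cantor set $\Can$ so that the action is minimal on $\Can^{(n-2)}$, has a dense orbit on $\Can^{(n-1)}$, and is properly discontinuous on $\Can^{(n)}$.
\item Let $m\geq 1$. Then $F_\infty$ acts faithfully on the circle, by orientation preserving piecewise linear maps, so that the action is minimal on positively ordered $m$-tuples, has a dense orbit on positively ordered $2m$-tuples, and is $(2m+1)$-proper.
\end{enumerate}
\end{maintheorem}

A minimal action on a locally compact space is cocompact, and a properly discontinuous action has closed discrete orbits. This gives the following.

\begin{cor}
\leavevmode
\begin{enumerate}
\item For every $m\geq 1$ there is an $m$-cocompact, $(m+2)$-proper action on the Cantor set, and an $m$-cocompact, $(2m+1)$-proper action on the circle.
\item Let $k\geq 2$. There is an $n$-proper action of a group on a perfect compact metrizable space $M$ with a dense orbit on $M^{(k)}$ if and only if $n>k$.
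\end{enumerate}
\end{cor}

Part (2) determines exactly how topologically transitive an $n$-proper action can be, and shows that Tits' theorem has no analogue for dense orbits. Part (1) falls short of Mess' question by two points, and that question is not answered here. It does show that a negative answer must use the exact relation between the two numbers. The Main Theorem also shows that Bowditch's theorem fails if properness is assumed only on $5$-tuples: the group need not be finitely generated, and it may contain any countable group.

The proof adds free generators one at a time. This is a familiar way to obtain highly transitive permutation groups \cite{Mc} and sharply $2$-transitive groups \cite{RST}, and each step is controlled by a ping-pong argument in the manner of Klein and Maskit. Free products have also been used by Kova\v{c}evi\'c \cite{Ko} to build circle actions that are not convergence actions. What is needed here is a generator that can move any given tuple to any given place without destroying properness. Our generators cut the space into $n-1$ pieces, each of which is a small wandering set either before or after the generator is applied. Among any $n$ points, two lie in the same piece, and those two must be close together at one end of any reduced word containing the generator.

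\section{Preliminaries}\label{prelim}

\emph{Throughout the paper, groups are discrete and act by homeomorphisms.}

\subsection{Actions on distinct tuples}
Let $M$ be a compact metric space. A subset is \emph{$\epsilon$-separated} if its distinct points are at distance at least $\epsilon$.

\begin{definition}
A homeomorphism $g$ of $M$ is an \emph{$(n,\epsilon)$-return} if there is a set $X$ of $n$ points such that both $X$ and $gX$ are $\epsilon$-separated.
\end{definition}

\begin{lemma}\label{returns}
An action of $G$ on $M$ is $n$-proper if and only if, for every $\epsilon>0$, only finitely many elements of $G$ are $(n,\epsilon)$-returns. In particular, an $n$-proper action is $(n+1)$-proper.
\end{lemma}

\begin{proof}
The $\epsilon$-separated $n$-tuples form a compact set $K_\epsilon\subset M^{(n)}$, and every compact subset of $M^{(n)}$ lies in some $K_\epsilon$. The element $g$ is an $(n,\epsilon)$-return exactly when $gK_\epsilon$ meets $K_\epsilon$. For the last statement, an $(n+1,\epsilon)$-return is an $(n,\epsilon)$-return.
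\end{proof}

\begin{example}\label{copies}
Let a non-elementary hyperbolic group $G$ act on the disjoint union of $k$ copies of $\partial G$. Any $2k+1$ points include three in one copy, so the action is $(2k+1)$-proper. It is not $4$-cocompact. Indeed, $G$ acts on $\partial G$ by uniformly quasi-M\"obius maps \cite{Pa}, so the cross-ratio is bounded on the union of the translates of any compact subset of $(\partial G)^{(4)}$, while it is unbounded on $(\partial G)^{(4)}$.
\end{example}

\subsection{Free cells}
From now on $M$ is one of two spaces, equipped with a metric and a probability measure $\lambda$.

The first is the Cantor set $\Can=\{0,1\}^{\N}$ with the fair coin measure. Two sequences whose longest common prefix has length $j$ are at distance $2^{-j}$. A \emph{cell} is a cylinder $[w]$, the set of sequences beginning with the finite word $w$. A homeomorphism is \emph{linear on} $[w]$ if its restriction to $[w]$ has the form $wx\mapsto w'x$.

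The second is the circle $\R/\Z$ with its usual metric and measure. A \emph{cell} is a closed arc of length strictly between $0$ and $1$. A homeomorphism is \emph{linear on} a cell if its restriction to the cell is affine and preserves orientation.

In both cases the diameter of a cell is at most its measure. If $g$ is linear on $A$, then $gA$ is a cell, $g$ is linear on every subcell of $A$, and $g$ multiplies the measures of all subsets of $A$ by the same constant. Inverses and compositions of linear maps are linear.

\begin{definition}
Let $\Gamma$ act on $M$. A cell $A$ is \emph{free} for $\Gamma$ if every $g\in\Gamma$ is linear on $A$ and the cells $gA$, $g\in\Gamma$, are pairwise disjoint. Free cells $A_1,\dots,A_k$ are \emph{independent} if the cells $gA_i$ are disjoint for distinct pairs $(g,i)$. The action is \emph{loose} if every non-empty open set contains a free cell.
\end{definition}

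Subcells and translates of free cells are free. A loose action is faithful.

\begin{example}\label{start}
The action of the trivial group on $M$ is loose. More generally, every countable group $\Gamma$ has a loose $3$-proper action on $\Can$. If $\Gamma$ is finite, partition $\Can$ into cylinders $C_h$ indexed by $h\in\Gamma$, and let $g$ map $C_h$ linearly onto $C_{gh}$. If $\Gamma$ is infinite, index the cylinders $[0],[10],[110],\dots$ by $\Gamma$, use the same rule, and fix the point $111\cdots$. In both cases every $C_h$ is free, so the action is loose.

To check $3$-properness in the infinite case, let $g$ be a $(3,\epsilon)$-return with associated set $X$, and choose $j$ with $2^{-j}<\epsilon$. The cylinder $[1^j]$ contains at most one point of $X$ and at most one point of $gX$. Hence there is $x\in X$ such that $x$ and $gx$ both lie in the first $j$ of the cylinders $C_h$. This leaves at most $j^2$ possibilities for $g$.
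\end{example}

\begin{lemma}[Independent Cells]\label{independent}
Let $\Gamma$ act loosely on $M$, let $U_1,\dots,U_k$ be non-empty open sets, and let $\delta>0$. Then there are independent cells $A_i\subset U_i$, all of whose translates have measure at most $\delta$.
\end{lemma}

\begin{proof}
Choose free cells $A_i\subset U_i$, and consider a pair $i\neq j$. Suppose that $gA_i\cap A_j$ has non-empty interior for some $g$. Choose disjoint cells $B,B'$ in this intersection, and replace $A_i$ by $g^{-1}B$ and $A_j$ by $B'$. Since $B$ and $B'$ are disjoint subsets of one free cell, no translate of $B$ meets a translate of $B'$. If there is no such $g$, we get the same conclusion by replacing $A_i$ and $A_j$ by cells in their interiors. The conclusion persists when cells are shrunk, so we can treat the pairs in turn.

Finally, replace each $A_i$ by a subcell of measure at most $\delta\lambda(A_i)$. By linearity, every translate of this subcell has measure at most $\delta$.
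\end{proof}

\section{Properness preserved by switches}\label{switches}

In this section we describe the homeomorphisms that will serve as new generators, and show that adding one of them preserves both looseness and properness. Fix a loose action of $\Gamma$ on $M$.

\subsection{Switches}

\begin{definition}\label{switch}
Let $\delta>0$. A \emph{$\delta$-switch} for $\Gamma$ is a homeomorphism $s$ of $M$ together with two disjoint non-empty finite sets of cells, $\Tg(s)$ and $\Tg(s^{-1})$, called the \emph{targets} of $s$ and of $s^{-1}$. We require the following for $\sigma=s$ and for $\sigma=s^{-1}$.
\begin{itemize}
\item[(S1)] The targets, taken all together, are independent, and all their $\Gamma$-translates have measure at most $\delta$.
\item[(S2)] $M$ is the union of the targets of $\sigma^{-1}$ and the sets $\sigma^{-1}T$ with $T\in\Tg(\sigma)$. The interiors of the latter sets miss the targets of $\sigma^{-1}$.
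\item[(S3)] Let $A$ be a cell of measure at most $\delta$ that misses the targets of $\sigma^{-1}$. Then $\sigma$ is linear on $A$, and $\sigma A$ lies in some $T\in\Tg(\sigma)$ with $\lambda(\sigma A)\leq\lambda(T)/2$.
\item[(S4)] For every $T\in\Tg(\sigma)$, the set $\sigma^{-1}T$ contains a spare cell.
\end{itemize}
Here a cell is \emph{spare} if it is free for $\Gamma$ and all its $\Gamma$-translates miss the targets and have measure at most $\delta$. The \emph{size} of the switch is the total number of targets.
\end{definition}

Fix a $\delta$-switch $s$ of size $q$. The abstract free product $\Gamma'=\Gamma*\langle s\rangle$ of $\Gamma$ with an infinite cyclic group then acts on $M$. Each of its elements has a unique expression as a \emph{reduced word}
\[
g_k\sigma_k\, g_{k-1}\sigma_{k-1}\cdots g_1\sigma_1\, g_0,
\]
where $g_j\in\Gamma$, $\sigma_j=s^{\pm1}$, and $g_j\neq 1$ whenever $\sigma_{j+1}=\sigma_j^{-1}$. We call $k$ the \emph{length} of the element.

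An \emph{address} is a pair $(u,T)$, where $u\in\Gamma'$, $T\in\Tg(\tau)$ for some $\tau=s^{\pm1}$, and appending $\tau$ to the right of the reduced word for $u$ gives a reduced word. The length of the address is the length of $u$.

\begin{lemma}[Ping-Pong]\label{pingpong}
Let $(u,T)$ be an address of length $k$.
\begin{enumerate}
\item The element $u$ is linear on $T$, the cell $uT$ lies in a $\Gamma$-translate of a target, and $\lambda(uT)\leq 2^{-k}\delta$.
\item If $(\tilde u,\tilde T)$ is a different address of length $k$, then $uT$ and $\tilde u\tilde T$ are disjoint.
\end{enumerate}
Consequently, for each $\epsilon>0$ only finitely many addresses satisfy $\lambda(uT)\geq\epsilon$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$ both statements follow from (S1).

For $k\geq 1$, write the reduced word for $u$ as $u'\sigma g$, with $g\in\Gamma$ and $\sigma=s^{\pm1}$. Since $(u,T)$ is an address, either $g\neq1$ or $T\notin\Tg(\sigma^{-1})$. By independence, $gT$ misses the targets of $\sigma^{-1}$. By (S3), $\sigma$ is linear on $gT$, and $\sigma gT$ occupies at most half the measure of some $T'\in\Tg(\sigma)$. Now $(u',T')$ is an address of length $k-1$. So $u'$ is linear on $T'$, and $uT$ is a subcell of $u'T'$ of at most half its measure. This proves (1).

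Perform the same construction for $(\tilde u,\tilde T)$. If the two resulting addresses of length $k-1$ differ, then (2) follows by induction. If they agree, then so do the letters $\sigma$, since $T'$ determines $\sigma$. Thus $\tilde u=u'\sigma\tilde g$ with $(\tilde g,\tilde T)\neq(g,T)$, and (2) follows from the disjointness of $gT$ and $\tilde g\tilde T$.

If $\lambda(uT)\geq\epsilon$, then (1) bounds the length of the address. By (2) there are at most $1/\epsilon$ such addresses of each length.
\end{proof}

\begin{proposition}\label{loose}
The action of $\Gamma'$ on $M$ is loose.
\end{proposition}

\begin{proof}
We first check that a spare cell $A$ is free for $\Gamma'$. Let $u\in\Gamma'\setminus\Gamma$ and write $u=u'\sigma g$ as above. By (S3), $\sigma$ is linear on $gA$ and maps it into some $T'\in\Tg(\sigma)$. Lemma \ref{pingpong}, applied to $(u',T')$, shows that $u$ is linear on $A$ and that $uA$ lies in a $\Gamma$-translate of a target. Hence $uA$ misses $A$. Since $A$ is free for $\Gamma$, it is free for $\Gamma'$.

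It now suffices to show that every non-empty open set $U$ contains a $\Gamma'$-translate of a spare cell. Note that by Lemma \ref{independent}, a non-empty open set that misses all $\Gamma$-translates of the targets contains a spare cell.

Suppose $U$ contains $uT$ for some address $(u,T)$, with $T\in\Tg(\tau)$. Since $uT=u\tau(\tau^{-1}T)$, we are done by (S4).

So suppose $U$ contains no such cell. Choose $\epsilon>0$ and a non-empty open set $U_0$ whose $\epsilon$-neighborhood lies in $U$. If the cell $uT$ of an address meets $U_0$, then its diameter, and hence its measure, is at least $\epsilon$. By Lemma \ref{pingpong} there are only finitely many such addresses. Shrinking $U_0$ finitely many times, we may assume that the cell of each address either contains $U_0$ or misses it.

If all of these cells miss $U_0$, then $U_0$ misses the $\Gamma$-translates of the targets, so it contains a spare cell. Otherwise let $(u,T)$ be an address of maximal length with $U_0\subset uT$, say $T\in\Tg(\tau)$, and set $U_1=(u\tau)^{-1}U_0$. This is an open subset of $\tau^{-1}T$, so it misses the targets of $\tau^{-1}$ by (S2). If $gT'$ is any other $\Gamma$-translate of a target, then $(u\tau g,T')$ is a longer address. Its cell misses $U_0$, so $gT'$ misses $U_1$. Therefore $U_1$ contains a spare cell $A$, and $u\tau A\subset U$.
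\end{proof}

\subsection{Returns}
We now control the sets of $q+1$ points that an element of $\Gamma'$ can keep separated. Given a reduced word $\gamma=g_k\sigma_k\cdots\sigma_1g_0$ and an index $1\leq j\leq k$, write
\[
\gamma=v_j\,\sigma_j\,u_j,\qquad\text{where}\quad v_j=g_k\sigma_k\cdots\sigma_{j+1}g_j,\quad u_j=g_{j-1}\sigma_{j-1}\cdots\sigma_1g_0 .
\]

\begin{lemma}\label{two points}
Suppose $\gamma$ is a $(q+1,\epsilon)$-return. Then for each $1\leq j\leq k$ there is an address $(u,T)$ with $\lambda(uT)\geq\epsilon$ such that $u=u_j^{-1}$ or $u=v_j$.
\end{lemma}

\begin{proof}
Let $X$ be a set of $q+1$ points such that $X$ and $\gamma X$ are $\epsilon$-separated. Condition (S2), for $\sigma=\sigma_j$, covers $M$ by $q$ sets. One of them contains two points of $u_jX$.

If this set is a target $T$ of $\sigma_j^{-1}$, then $(u_j^{-1},T)$ is an address, because $u_j^{-1}\sigma_j^{-1}$ is reduced. Its cell $u_j^{-1}T$ contains two points of $X$. If instead the set is $\sigma_j^{-1}T$ with $T\in\Tg(\sigma_j)$, then $(v_j,T)$ is an address, and its cell $v_jT$ contains two points of $\gamma X$. In either case the cell has diameter at least $\epsilon$, and so measure at least $\epsilon$.
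\end{proof}

\begin{theorem}\label{extension}
Let $\Gamma$ act loosely and $(q+1)$-properly on $M$, and let $s$ be a $\delta$-switch of size $q$. Then
\begin{enumerate}
\item the action of $\Gamma'=\Gamma*\langle s\rangle$ is loose and $(q+1)$-proper,
\item if $\epsilon>\delta$, then every $(q+1,\epsilon)$-return in $\Gamma'$ belongs to $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
The cell of an address has measure at most $\delta$, so (2) follows from Lemma \ref{two points}. Looseness is Proposition \ref{loose}.

To prove properness, fix an arbitrary $\epsilon>0$. Let $\Phi$ be the set of elements $u$ that occur in an address $(u,T)$ with $\lambda(uT)\geq\epsilon$. This set is finite by Lemma \ref{pingpong}. Hence
\[
\Psi=\{1\}\cup\{u\sigma \mid u\in\Phi,\ \sigma=s^{\pm1}\}
\]
is finite as well. By uniform continuity, there is $\epsilon'>0$ such that for every $a\in\Psi$, the map $a^{-1}$ takes $\epsilon$-separated sets to $\epsilon'$-separated sets.

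Let $\gamma=g_k\sigma_k\cdots\sigma_1g_0$ be a $(q+1,\epsilon)$-return, with associated set $X$. Let $j$ be the largest index in $\{1,\dots,k\}$ with $u_j^{-1}\in\Phi$, and set $j=0$ if there is none. If $j<k$, then $v_{j+1}\in\Phi$ by Lemma \ref{two points}. Put
\[
a=\begin{cases}v_{j+1}\sigma_{j+1}& \text{if } j<k,\\ 1&\text{if } j=k,\end{cases}
\qquad\qquad
b=\begin{cases}u_j^{-1}\sigma_j^{-1}& \text{if } j>0,\\ 1&\text{if } j=0.\end{cases}
\]
Then $a,b\in\Psi$ and $\gamma=a\,g_j\,b^{-1}$. The sets $b^{-1}X$ and $g_jb^{-1}X=a^{-1}\gamma X$ are both $\epsilon'$-separated, so $g_j$ is a $(q+1,\epsilon')$-return in $\Gamma$. There are only finitely many such returns. Hence there are only finitely many possibilities for $\gamma$, and Lemma \ref{returns} completes the proof.
\end{proof}

\section{Transitivity produced by switches}\label{transitivity}

It remains to show that switches exist in sufficient supply to move tuples wherever we wish.

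\subsection{Constructing switches}

\begin{lemma}[Cantor Switches]\label{cantor}
Let $\Gamma$ act loosely on $\Can$. Let $E_1,\dots,E_m$ be a partition of $\Can$ into non-empty clopen sets, let $B\subset E_m$ be a cylinder, and let $U_1,\dots,U_m$ be disjoint cylinders. Then for arbitrarily small $\delta>0$ there is a $\delta$-switch $s$ of size $m+1$ such that
\[
s(E_i\setminus B)\subset U_i\quad\text{for all } i,\qquad\text{and}\qquad s(B)\supset\Can\setminus(U_1\cup\dots\cup U_m).
\]
\end{lemma}

\begin{proof}
Let $\delta$ be a power of $2$ so small that each $E_i$ is a union of cylinders of measure $4\delta$. In particular, $m\delta\leq 1/4$. By Lemma \ref{independent}, there are $2m+1$ independent cylinders
\[
R\subset B,\qquad W_i\subset U_i,\qquad A_i\subset E_i,
\]
all of whose translates have measure at most $\delta$. Set $D_i=E_i\setminus R$ and $V=\Can\setminus(W_1\cup\dots\cup W_m)$. Then $\lambda(D_i)\geq3\delta$ and $\lambda(V)\geq3/4$.

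A non-empty clopen set is the disjoint union of its finitely many maximal cylinders, and a cylinder can be split into any positive number of cylinders. So we can choose a homeomorphism $s$ with
\[
s(D_i)=W_i,\qquad s(R)=V,
\]
such that $s$ is linear on each maximal cylinder of each $D_i$, and $s^{-1}$ is linear on each maximal cylinder of $V$. Put $\Tg(s)=\{W_1,\dots,W_m\}$ and $\Tg(s^{-1})=\{R\}$. Conditions (S1) and (S2) and the inclusions in the statement are immediate. The cells $A_i$ are spare and lie in $D_i\cap V$, which gives (S4).

For (S3), let $A$ be a cylinder of measure at most $\delta$ that misses $R$. It lies in a single $E_i$, hence in a maximal cylinder of $D_i$, so $s$ is linear on $A$. Since $A\neq D_i$, the image $sA$ is a proper subcylinder of $W_i$ and has at most half its measure. If instead $A$ misses the $W_i$, then it lies in a maximal cylinder of $V$ and $A\neq V$. The same reasoning then applies to $s^{-1}$.
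\end{proof}

\begin{lemma}[Circle Switches]\label{circle}
Let $\Gamma$ act loosely on the circle. Let $B_1,\dots,B_m$ be disjoint cells in positive cyclic order, and let $U_1,\dots,U_m$ be another such family. Read indices modulo $m$. Then for arbitrarily small $\delta>0$ there is an orientation preserving piecewise linear $\delta$-switch $s$ of size $2m$ such that, for all $i$,
\begin{enumerate}
\item $s$ maps the gap between $B_{i-1}$ and $B_i$ into $U_i$,
\item $s(B_i)$ contains the gap between $U_i$ and $U_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta$ be at most half the length of every gap of either family. By Lemma \ref{independent}, choose independent cells $R_i\subset B_i$ and $W_i\subset U_i$, together with one further cell in each of the $2m$ gaps, so that all translates have measure at most $\delta$. Let $D_i$ be the closed arc from the end of $R_{i-1}$ to the start of $R_i$. Let $V_i$ be the closed arc from the end of $W_i$ to the start of $W_{i+1}$. Define $s$ to map $D_i$ linearly onto $W_i$ and $R_i$ linearly onto $V_i$. The arcs $D_1,R_1,D_2,R_2,\dots$ and the arcs $W_1,V_1,W_2,V_2,\dots$ both tile the circle in order, so $s$ is a homeomorphism.

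Take the $W_i$ as the targets of $s$ and the $R_i$ as the targets of $s^{-1}$. Then (S1), (S2) and properties (1) and (2) are immediate. The extra cells are spare, which gives (S4). An arc that misses all the $R_i$ lies in a single $D_i$, and an arc that misses all the $W_i$ lies in a single $V_i$. Since the $D_i$ and $V_i$ have length at least $2\delta$, this gives (S3).
\end{proof}

\subsection{Main Theorem}
We now assemble the switches into a single action.

\begin{proof}[Proof of the Main Theorem]
We treat the two parts together. In part (1), let $M=\Can$ and $m=n-2$, and let $\Gamma_0=\Gamma$ act as in Example \ref{start}. A \emph{task} is a choice of data $(E_i),B,(U_i)$ as in Lemma \ref{cantor}. In part (2), let $M$ be the circle, let $n=2m+1$, and let $\Gamma_0$ be trivial. A \emph{task} is a choice of data $(B_i),(U_i)$ as in Lemma \ref{circle}, with rational endpoints. In both cases $\Gamma_0$ acts loosely and $n$-properly, the relevant switches have size $n-1$, and there are countably many tasks. Enumerate the tasks.

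Suppose that $\Gamma_{k-1}$ acts loosely and $n$-properly. Apply Lemma \ref{cantor} or Lemma \ref{circle} to the $k$th task, to get a $\delta_k$-switch $s_k$ for $\Gamma_{k-1}$ with $\delta_k<1/k$. By Theorem \ref{extension}, the group $\Gamma_k=\Gamma_{k-1}*\langle s_k\rangle$ again acts loosely and $n$-properly. Set
\[
G=\bigcup_k\Gamma_k=\Gamma_0*F_\infty .
\]
The action of $G$ is faithful because each $\Gamma_k$ acts loosely.

We first show that the action is $n$-proper. Given $\epsilon>0$, choose $k$ with $1/k<\epsilon$. By Theorem \ref{extension}(2), for every $j>k$ the set $\Gamma_j\setminus\Gamma_{j-1}$ contains no $(n,\epsilon)$-return. So all $(n,\epsilon)$-returns in $G$ lie in $\Gamma_k$, where there are only finitely many.

Next we prove minimality on the Cantor set. Let $(x_1,\dots,x_m)\in\Can^{(m)}$, and let $U_1,\dots,U_m$ be disjoint cylinders. Choose a clopen partition with $x_i\in E_i$, and a cylinder $B\subset E_m$ not containing $x_m$. The switch for this task sends each $x_i$ into $U_i$. Such boxes $U_1\times\dots\times U_m$ form a basis for $\Can^{(m)}$, so every orbit is dense.

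To obtain a dense orbit of $(m+1)$-tuples, let $B_1,\dots,B_{m+1}$ be disjoint cylinders, and let $U_1,\dots,U_{m+1}$ be disjoint cylinders. Put $E_i=B_i$ for $i<m$, let $E_m$ be the rest of $\Can$, and put $B=B_{m+1}$. The switch $s$ for the task $(E_i),B,(U_1,\dots,U_m)$ satisfies $s(B_i)\subset U_i$ for $i\leq m$, and $s(B_{m+1})\supset U_{m+1}$. Thus $s(B_1\times\dots\times B_{m+1})$ meets $U_1\times\dots\times U_{m+1}$. It follows that the union of the translates of any non-empty open subset of $\Can^{(m+1)}$ is dense. The Baire category theorem now provides a dense orbit. This proves (1).

On the circle, let $(x_1,\dots,x_m)$ be positively ordered, and let $U_1,\dots,U_m$ be disjoint rational cells in positive order. Choose a rational cell $B_i$ strictly between $x_i$ and $x_{i+1}$ for each $i$. The switch for this task sends each $x_i$ into $U_i$, which proves minimality. Finally, let
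\[
B_1',B_1,\dots,B_m',B_m\qquad\text{and}\qquad U_1,U_1',\dots,U_m,U_m'
\]
be two families of $2m$ disjoint rational cells in positive order. The switch $s$ for the task $(B_i),(U_i)$ satisfies $s(B_i')\subset U_i$ and $s(B_i)\supset U_i'$. So it moves a point of the first box into the second. Every non-empty open set of positively ordered $2m$-tuples contains such a box, and we obtain a dense orbit as before. This proves (2).
\end{proof}

\begin{proof}[Proof of the Corollary]
For a minimal action, the translates of any non-empty relatively compact open set cover the space. This gives (1) for the Cantor set. It also gives (1) for the circle, since every $m$-tuple of distinct points becomes positively ordered after a permutation of its coordinates.

For (2), the Main Theorem with $n=k+1$ gives an action with a dense orbit of $k$-tuples, and this action is $n$-proper for every $n>k$ by Lemma \ref{returns}. Conversely, an $n$-proper action with $n\leq k$ is $k$-proper, so its orbits in $M^{(k)}$ are closed and discrete. If one of them were dense, then $M^{(k)}$ would be discrete. This is impossible when $M$ is perfect.
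\end{proof}

\begin{remark}
For $n\geq4$, the actions on the Cantor set are not extensions of convergence actions, in contrast to Example \ref{copies}. Indeed, suppose $\Can\to N$ is an equivariant continuous surjection onto a compact metrizable space with at least three points, and that $G$ acts $3$-properly on $N$. Since $G$ has a dense orbit on $\Can^{(3)}$, it has a dense orbit on $N^{(3)}$. This orbit is closed and discrete, so $N^{(3)}$ is discrete and $N$ is finite. But an infinite group cannot act properly discontinuously on a non-empty finite set.
\end{remark}

We end by pointing out where the two points are lost. In order to move an arbitrary $m$-tuple of the Cantor set, a switch compresses $m$ pieces into small targets. It must expand something in return, and the cell it expands is an $(m+1)$st piece. The pigeonhole argument of Lemma \ref{two points} then needs $m+2$ points. Our groups also need infinitely many generators, since each finite stage has free cells. Between the Main Theorem and Mess' question there thus remain the following.

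\begin{question}
For $m\geq4$, is there an $m$-cocompact, $(m+1)$-proper action on the Cantor set? Is there a finitely generated group with a $4$-cocompact action on the Cantor set that is $n$-proper for some $n$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bo98}
B.~H. Bowditch, ``A topological characterisation of hyperbolic groups,'' {\em J. Amer. Math. Soc.} {\bfseries 11} (1998) 643--667.

\bibitem{Bo99}
B.~H. Bowditch, ``Convergence groups and configuration spaces,'' in {\em Geometric Group Theory Down Under (Canberra, 1996)}, pp.~23--54. de Gruyter, Berlin, 1999.

\bibitem{CD}
M.~Carette and D.~Dreesen, ``Locally compact convergence groups and $n$-transitive actions,'' {\em Math. Z.} {\bfseries 278} (2014) 795--827, arXiv:1212.4021.

\bibitem{DZ}
L.~Ding and A.~Zalloum, ``Recognizing convergence actions as proper isometric actions on hyperbolic spaces,'' preprint (2026), arXiv:2610.36211.

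\bibitem{GM}
F.~W. Gehring and G.~J. Martin, ``Discrete quasiconformal groups I,'' {\em Proc. London Math. Soc.} {\bfseries 55} (1987) 331--358.

\bibitem{Ge}
V.~Gerasimov, ``Expansive convergence groups are relatively hyperbolic,'' {\em Geom. Funct. Anal.} {\bfseries 19} (2009) 137--169.

\bibitem{Ko}
N.~Kova\v{c}evi\'c, ``Examples of M\"obius-like groups which are not M\"obius groups,'' {\em Trans. Amer. Math. Soc.} {\bfseries 351} (1999) 4823--4835.

\bibitem{Mc}
T.~P. McDonough, ``A permutation representation of a free group,'' {\em Quart. J. Math. Oxford} {\bfseries 28} (1977) 353--356.

\bibitem{Pa}
F.~Paulin, ``Un groupe hyperbolique est d\'etermin\'e par son bord,'' {\em J. London Math. Soc.} {\bfseries 54} (1996) 50--74.

\bibitem{RST}
E.~Rips, Y.~Segev, and K.~Tent, ``A sharply $2$-transitive group without a non-trivial abelian normal subgroup,'' {\em J. Eur. Math. Soc.} {\bfseries 19} (2017) 2895--2910.

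\bibitem{Ry}
E.~Rybak, ``Boundary dynamics, triple transitivity, and mixed identities in weakly hyperbolic groups,'' preprint (2026), arXiv:2605.14159.

\bibitem{Ti}
J.~Tits, ``G\'en\'eralisations des groupes projectifs bas\'ees sur leurs propri\'et\'es de transitivit\'e,'' {\em Acad. Roy. Belgique Cl. Sci. M\'em.} {\bfseries 27} (1952).

\end{thebibliography}

\end{document}
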